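\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oA}{\overline{A}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hf}{\widehat f}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short proof and a correction of the risk bound for spectral-free
estimation of Lévy densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval and Mariucci stated a general upper bound for the $L_p$ risk of a wavelet
estimator of a Lévy density built from high frequency increments. We show that
the bound is false as stated, because it omits two sources of bias. Under the
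same hypotheses we prove it with two explicit terms added, neither of which can
be removed. The proof is short: the estimator is an empirical mean, and the
inequalities of Young and Rosenthal suffice. We also prove the original
inequality, with no added term, under mild conditions on the Lévy density that
hold for two-sided stable, normal inverse Gaussian and Gamma processes.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

The jumps of a Lévy process are described by its Lévy density $f$. When the
process is sampled with a small step $\Delta$, a large increment is usually close
to a single jump. One can therefore estimate $f$ away from the origin directly
from the large increments, without inverting a characteristic function.

Projection estimators of this kind were studied by Figueroa-López
\cite{FL09,FL11}, by Ueltzhöfer and Klüppelberg \cite{UK} and, with wavelets, by
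Akakpo \cite{Ak}. Their risk bounds concern the $L_2$ loss. Duval and Mariucci
\cite{DM} consider $L_p$ losses and assume regularity of $f$ on the estimation set
only. They estimate the intensity and the density of the large jumps separately,
and multiply the two estimators. Their main result, Theorem~2 of \cite{DM}, is a
non-asymptotic bound for the risk of the product. (We follow the statements and
the numbering of the arXiv version.) Its proof conditions on the random set of
large increments, splits this set according to the unobserved jumps, expands the
estimator along each path, and then removes the conditioning.

These steps can be avoided by studying the product itself. Doing so also shows
that the theorem \emph{cannot be proved in the stated generality}, since it has
counterexamples. We prove a corrected statement under the original hypotheses,
and the original inequality under additional ones.

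\subsection{Notations and definitions}

\paragraph*{Lévy--Itô decomposition}
Let $X$ be a pure jump Lévy process with Lévy density $f$. Fix $0<\eps\le1$ and
$\eps<\oA<\infty$. The estimation set is $A:=\{x:\eps<|x|<\oA\}$. We write
$\|\cdot\|_m$ for the norm of $L_m(A)$ and set
\[
f_A:=f\1_A,\qquad \lambda:=\int_{|x|>\eps}f(x)dx,\qquad
\mu_m:=\int_{|x|\le\eps}|x|^mf(x)dx,\qquad \sigma^2:=\mu_2 .
\]
Jumps exceeding $\eps$ in absolute value are called large. We have
$X_\Delta=S+Z$, where $Z$ is the sum of the large jumps in $[0,\Delta]$. The
contribution $S$ of the small jumps is independent of the large jumps, and has
mean $\Delta b$ and variance $\Delta\sigma^2$. The drift convention is that of
\cite{DM}. If $\mu_1<\infty$, then $S$ is the sum of the small jumps and
$b=\int_{|x|\le\eps}xf(x)dx$. Otherwise $b=-\int_{\eps\le|x|\le1}xf(x)dx$. Put
\[
F:=\PP(|X_\Delta|>\eps),\qquad v:=\PP(|S|>\eps).
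\]
We need two quantities that do not appear in \cite{DM}:
\[
d:=\E[|S|\wedge1],\qquad
w:=\PP\big(X_\Delta\in A\text{ and $X$ has a jump of modulus $\ge\oA$ in }
[0,\Delta]\big).
\]
Observe that
\begin{equation}\label{eq:d}
d\le(\Delta\sigma^2)^{1/2}+\Delta|b|\qquad\text{and}\qquad d\le\Delta\mu_1 .
\end{equation}

\paragraph*{Wavelets and Besov norm}
Let $(\Phi_{jk},\Psi_{jk})$ be a compactly supported wavelet system adapted to
$A$, of regularity $r\ge1$ and with coarsest level $j_0$. Its elements are
functions on $A$, extended by zero. One may take the basis of \cite{CDV} on each
component of $A$, or the restrictions to $A$ of Daubechies wavelets. There is a
constant $c$ with the following property.
\begin{itemize}
\item[(W)] Each $\theta\in\{\Phi_{jk},\Psi_{jk}\}$ is supported in an interval of
length $c2^{-j}$, and is $C^1$ on $A$ with $|\theta|\le c2^{j/2}$ and
$|\theta'|\le c2^{3j/2}$. At each level, a point belongs to at most $c$ of these
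intervals.
\end{itemize}
Let $\alpha_{jk}:=\int_Af\Phi_{jk}$ and $\beta_{jk}:=\int_Af\Psi_{jk}$. Define
$u_{j_0-1}:=\sum_k\alpha_{j_0k}\Phi_{j_0k}$, and $u_j:=\sum_k\beta_{jk}\Psi_{jk}$
for $j\ge j_0$. The wavelet expansion of $f$ reads
\begin{equation}\label{eq:exp}
f_A=\sum_{j\ge j_0-1}u_j,\qquad
f_J:=\sum_k\alpha_{Jk}\Phi_{Jk}=\sum_{j<J}u_j\quad(J\ge j_0).
\end{equation}
Throughout, $2\le p<\infty$, $1\le q\le\infty$, $r>s>1/p$ and $\gamma:=1-1/p$.
The norm of $B^s_{p,q}(A)$ is
\[
\|f\|_B:=\|\alpha_{j_0\cdot}\|_{\ell_p}
+\Big\|\big(2^{j(s+1/2-1/p)}\|\beta_{j\cdot}\|_{\ell_p}\big)_{j\ge j_0}
\Big\|_{\ell_q}.
\]

\paragraph*{Observation setting and loss function}
The data are the i.i.d.\ increments $\xi_i:=X_{i\Delta}-X_{(i-1)\Delta}$,
$1\le i\le n$. Let $\mathbf n$ be the number of those with $|\xi_i|>\eps$. The
estimator of \cite{DM} at resolution $J$ is $\hf:=\widehat\lambda\,\widehat h$,
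where
\begin{equation}\label{eq:est}
\widehat\lambda:=\frac{\mathbf n}{n\Delta},\qquad
\widehat h(x):=\frac1{\mathbf n}\sum_{i:|\xi_i|>\eps}\sum_k
\Phi_{Jk}(\xi_i)\Phi_{Jk}(x),
\end{equation}
and $\widehat h:=0$ if $\mathbf n=0$. Its risk is
$\ell_p(\hf,f):=\big(\E\|\hf-f\|_p^p\big)^{1/p}$.

\subsection{Strategy and results}

The hypotheses of Theorem 2 in \cite{DM} are
\begin{equation}\label{H}\tag{H}
\|f\|_B\le\mathfrak M\lambda,\qquad nF\ge1,\qquad v\le F/3 .
\end{equation}
After taking $p$-th roots, its conclusion is that for all $J$ and $p\ge2$,
\begin{equation}\label{DM}\tag{DM}
\ell_p(\hf,f)\le C\,R,
\end{equation}
where $C$ depends only on $s$, $p$, $\mathfrak M$ and the wavelets, and
\begin{align*}
R:={}&\|f\|_p(1-F)^{n/p}+\Big(\frac F{n\Delta^2}\Big)^{1/2}
+\Big|\lambda-\frac F\Delta\Big|
+\lambda2^{2J}\Big[\Big(\frac{ve^{-\lambda\Delta}}{nF^2}\Big)^{1/2}
+\frac{ve^{-\lambda\Delta}}F\Big]\\
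&+\lambda\Big[2^{-Js}+\Big(\frac{2^J\|f\|_{p/2}}{\lambda nF}\Big)^{1/2}
+\Big(\frac{2^J}{nF}\Big)^{\gamma}+e^{\lambda\Delta}\Delta\|f\|_p\Big]\\
&+\lambda2^{J(\frac52-\frac1p)}
\Big[\frac{(\Delta\mu_p)^{1/p}+(\Delta\sigma^2)^{1/2}}{(nF)^\gamma}
+\Big(\frac{\Delta\sigma^2}{nF}\Big)^{1/2}+\Delta|b|\Big].
\end{align*}
Our results are the following.
\begin{enumerate}
\item Under \eqref{H} alone, \eqref{DM} holds once $2^{J\gamma}(\lambda d+w/\Delta)$
is added to $R$. This is Corollary~\ref{cor}. It follows from
Theorem~\ref{thm:main}, a bound with seven terms that is valid for all $n$,
$\Delta$ and $J$.
\item Inequality \eqref{DM} itself holds under additional assumptions
(Theorem~\ref{thm:true}).
\item Under \eqref{H} alone, \eqref{DM} is false, even if $C$ may depend on the
process. Neither added term can be dropped (Theorem~\ref{thm:false}).
\end{enumerate}

The tools are classical. Writing the estimator as an empirical mean is the
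viewpoint of \cite{FL09,FL11}. The variance is treated as in the theory of linear
wavelet density estimators \cite{KP,HKPT}. Young's inequality is applied to the
Poisson series as in \cite{Du,DM}. The counterexamples use the second order term
in the small time expansion of the law of $X_\Delta$, which is studied in
\cite{RW,FLH}. Our lower bound on $v$ rests on the kind of boundary effect that
produces the fractional powers of time found by Marchal \cite{Ma}. No result of
\cite{DM} is used.

Section~\ref{sec:prel} states two lemmas, Section~\ref{sec:main} presents the
results and Section~\ref{sec:prf} proves them. The lemmas are proved in
Appendix~\ref{sec:app}.

\section{Preliminary results}\label{sec:prel}

\subsection{The estimator as an empirical mean}

Define the kernels
\[
K(x,y):=\sum_k\Phi_{Jk}(x)\Phi_{Jk}(y),\qquad
\oK(x,y):=\sum_k|\Phi_{Jk}(x)\Phi_{Jk}(y)|.
\]
They vanish outside $A\times A$, and (W) gives
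\begin{equation}\label{eq:ker}
|K(x,y)|\le\oK(x,y)\le c^32^J\1_{|x-y|\le c2^{-J}} .
\end{equation}
The random count $\mathbf n$ cancels in the product \eqref{eq:est}. Hence, on the
event $\mathbf n=0$ as well,
\begin{equation}\label{eq:mean}
\hf(x)=\frac1{n\Delta}\sum_{i=1}^nK(x,\xi_i).
\end{equation}
For a function $g$ and a measure $\rho$, write $Kg(x):=\int K(x,y)g(y)dy$ and
$K\rho(x):=\int K(x,y)\rho(dy)$, and likewise for $\oK$. In particular $Kf_A=f_J$.

\begin{lemma}\label{lem:K}
There is a constant $C$, depending only on $s$, $p$ and the wavelets, such that
the following hold.
\begin{enumerate}[(a)]
\item For $1\le m<\infty$, any function $g$ and any finite signed measure $\rho$,
\[
\|\oK g\|_m\le C\|g\|_m,\qquad \|\oK\rho\|_m\le C2^{J(1-1/m)}|\rho|(A).
\]
The same bounds hold for $K$.
\item For all $t\in\R$,
\[
\big\|K[f_A(\cdot-t)]-f\big\|_p\le C\|f\|_B\big(2^{-Js}+2^{J\gamma}(|t|\wedge1)\big).
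\]
\end{enumerate}
\end{lemma}

\subsection{Control of $w$ and $d$}

The next lemma is not needed for Theorem~\ref{thm:main} or Corollary~\ref{cor}. It
serves to compare the new terms with those of $R$.

\begin{lemma}\label{lem:wd}
\begin{enumerate}[(a)]
\item We have $w=o(\Delta)$ as $\Delta\to0$. If $f\le L$ on
$\{\oA\le|x|\le\oA+1\}$, then $w\le(L+\lambda)\Delta(d+\lambda\Delta)$.
\item Suppose that $f\ge a>0$ on $\{\eps-\delta\le|x|\le\eps\}$, with
$0<\delta\le\eps/2$. Then $d+\Delta\le C_{a,\delta}\,v/\Delta$ for all
$\Delta\le1$.
\end{enumerate}
\end{lemma}

\section{Statistical properties of $\hf$}\label{sec:main}

\subsection{Main Theorem: general result}

\begin{theorem}\label{thm:main}
Suppose that $\|f\|_B<\infty$. For all $n\ge1$, $\Delta>0$ and $J$,
\begin{align*}
\ell_p(\hf,f)\le C\bigg\{&\|f\|_B2^{-Js}
+\Big(\frac{2^J\|f\|_{p/2}}{n\Delta}\Big)^{1/2}+\lambda\Delta\|f\|_p\\
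&+2^{J\gamma}\Big[\frac{(nF)^{1/p}}{n\Delta}+\frac{ve^{-\lambda\Delta}}\Delta
+\|f\|_B\,d+\frac w\Delta\Big]\bigg\},
\end{align*}
where $C$ depends only on $s$, $p$ and the wavelets.
\end{theorem}

\begin{cor}\label{cor}
Under \eqref{H}, the first five terms of this bound are at most $CR$. Hence
\[
\ell_p(\hf,f)\le C\Big\{R+2^{J\gamma}\Big(\lambda d+\frac w\Delta\Big)\Big\},
\]
where $C$ depends only on $s$, $p$, $\mathfrak M$ and the wavelets.
\end{cor}

\subsubsection{Comments on the upper bound}

The first two terms of Theorem~\ref{thm:main}, and the term in $(nF)^{1/p}$, are
those of density estimation from direct observations. The term
$\lambda\Delta\|f\|_p$ accounts for several large jumps in one step. The term in
$v$ accounts for large increments that contain no large jump. The last two terms
are new.
\begin{enumerate}
\item \emph{Displacement of a large jump.} A large jump is observed with the error
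$S$, which smooths $f$. This produces the term in $d$. It is a bias, and it does
not decrease with $n$.
\item \emph{Jumps beyond the estimation set.} An increment may fall in $A$
although it contains a jump of modulus at least $\oA$, where no regularity is
assumed. This produces the term in $w$.
\end{enumerate}
For fixed $J$, both tend to $0$ with $\Delta$, by \eqref{eq:d} and
Lemma~\ref{lem:wd}(a).

\subsection{The original bound under additional assumptions}

\begin{theorem}\label{thm:true}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item Suppose that $f$ vanishes on $\{|x|\ge\oA\}$ and that one of the following
holds:
\[
nF\le2^{3J};\qquad \Delta\sigma^2(nF)^{2\gamma}\le1;\qquad
\mu_1<\infty\text{ and the small jumps have one sign.}
\]
Then \eqref{DM} holds with $C$ depending only on $s$, $p$, $\mathfrak M$ and the
wavelets.
\item Suppose that $f\le L$ on $\{\oA\le|x|\le\oA+1\}$ and that one of the
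following holds:
\[
f\ge a>0\text{ on }\{\eps-\delta\le|x|\le\eps\}\text{ for some }
\delta\in(0,\eps/2];\qquad \mu_1<\infty\text{ and }b\ne0 .
\]
Then \eqref{DM} holds for all $n$, $J$ and $\Delta\le1$ satisfying \eqref{H}. The
constant depends in addition on $L$ and $\lambda$, and on $(a,\delta)$ or
$(\mu_1,b)$ respectively.
\end{enumerate}
\end{theorem}

\subsubsection{Examples}
Part (ii) applies to every Lévy density that is continuous and positive on
$\R\setminus\{0\}$. This includes two-sided stable and tempered stable processes,
and normal inverse Gaussian and variance gamma processes. It also applies to the
Gamma process, for which $\mu_1<\infty$ and $b>0$.

\subsection{Failure of the original bound in general}

Take $\eps=1$, $\oA=6$ and $\eta:=1/(2p+2)$. Let $f:=f_0+f_1$, where
$f_0(x):=|x|^{-1-\alpha}\1_{|x|\le\eta}$ and $(\alpha,f_1)$ is one of the
following.
\begin{description}
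\item[Example A] (for $s<2$). Choose $\alpha\in(s,2)$ and
$f_1(x):=\big((x-2)(4-x)\big)^{\alpha-1/p}\,\1_{(2,4)}(x)$.
\item[Example B] (for every $s$). Choose $\alpha=1/2$ and
\[
f_1(x):=(x-12)^{-3/4}\1_{(12,13)}(x)+(x+8)^{-3/4}\1_{(-8,-7)}(x).
\]
\end{description}
In both cases the Lévy measure is infinite, and the process does not vary with
$n$, $\Delta$ or $J$.

\begin{theorem}\label{thm:false}
In both examples $\|f\|_B<\infty$. One can choose $n$ and $J$ as functions of
$\Delta$ so that, as $\Delta\to0$, we have $n\Delta\to\infty$, \eqref{H} holds with
a fixed $\mathfrak M$, and
\[
R=O(\Delta),\qquad \ell_p(\hf,f)/\Delta\to\infty .
\]
\end{theorem}

In Example A we have $w=0$, so the term in $d$ cannot be removed from
Theorem~\ref{thm:main}. In Example B we have $\|f\|_B=0$, so the term in $w$ cannot
be removed either. The lower bound on the risk comes from the interval $(4,5)$, so
it is unaffected by the treatment of the wavelets at the endpoints of $A$.

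\subsection{Discussion}

\subsubsection{Origin of the two missing terms}
In the control of the term $T_3$ in \cite[Section 4.2]{DM}, a sum
$\sum_iS_i\Phi'(2^J\eta_i-k)$ is bounded by $\|\Phi'\|_\infty|\sum_iS_i|$. Here the
$S_i$ are the increments due to the small jumps and the $\eta_i$ are intermediate
points. The factors $\Phi'(2^J\eta_i-k)$ vary with $i$, so the cancellation among
the $S_i$ cannot be kept. This is where the term in $d$ is lost.

In \cite[Lemma 3]{DM}, Young's inequality is applied with norms on $A$ to the
density of the large jumps, which need not be supported in $A$. Example B shows
that the mass outside $A$ matters.

\subsubsection{Rate of convergence}
Let $T:=n\Delta\ge1$ and $2^J\asymp T^{1/(2s+1)}$. Assume that $n\Delta^2\le1$, that
$nv\le1$, and that $f$ is bounded on $\{\oA\le|x|\le\oA+1\}$. Then
$\Delta\le1/T$, $v/\Delta\le1/T$ and $nF\le nv+\lambda T\le(1+\lambda)T$.
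Theorem~\ref{thm:main} and Lemma~\ref{lem:wd}(a) give, with $C$ depending on $f$,
\[
\ell_p(\hf,f)\le C\big\{T^{-s/(2s+1)}+2^{J\gamma}d\big\}.
\]
The last term is at most $C(2^J/T)^{1/2}\asymp T^{-s/(2s+1)}$ in three cases. If
$p=2$ or $\mu_1<\infty$, this follows from \eqref{eq:d}. If $f$ satisfies the
assumption of Lemma~\ref{lem:wd}(b), it follows from $d\le C/T$. In these cases the
classical rate holds for every $s>1/p$, while \cite[Theorem 3]{DM} states it for
$s\ge3/2-1/p$. We do not examine the other rate statements of \cite{DM}.

\subsection{Extensions}
The proof of Theorem~\ref{thm:main} uses nothing about $S$ except its independence
from the large jumps. The theorem therefore holds for a process with an arbitrary
drift and a Brownian part, once these are included in $S$.

\section{Proofs}\label{sec:prf}

The letter $C$ denotes constants that may change from line to line, with the
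dependencies allowed in the statement being proved.

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph*{The law of one increment}
Let $P$ be the law of $X_\Delta$ restricted to $A$, and let $Q$ be the law of $S$.
Consider the event that there is at least one large jump in $[0,\Delta]$ and that
all large jumps lie in $A$. Splitting $P$ according to this event gives
\begin{equation}\label{eq:law}
P(dx)=\Delta g(x)\1_A(x)dx+\rho(dx),\qquad
g:=e^{-\lambda\Delta}\sum_{k\ge1}\frac{\Delta^{k-1}}{k!}f_A^{\star k}\star Q .
\end{equation}
On the complementary event, either there is no large jump or some jump has modulus
at least $\oA$. The mass $\kappa$ of $\rho$ therefore satisfies
\begin{equation}\label{eq:kappa}
\kappa\le ve^{-\lambda\Delta}+w,\qquad \kappa\le P(A)\le F .
\end{equation}
By Young's inequality, the $k$-th term of $g$ has $L_m$ norm at most
$\pi_k\|f\|_m$, where $\pi_k:=e^{-\lambda\Delta}(\lambda\Delta)^{k-1}/k!$. Since
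$\sum_{k\ge1}\pi_k\le1$, we have $\sum_{k\ge2}\pi_k\le1-\pi_1\le\lambda\Delta$. Hence
\begin{equation}\label{eq:g}
\|g\|_{p/2}\le\|f\|_{p/2},\qquad \|g-f_A\star Q\|_p\le2\lambda\Delta\|f\|_p .
\end{equation}

\paragraph*{Control of the bias}
By \eqref{eq:mean} and \eqref{eq:law},
\[
\E\hf-f=\E\big[K[f_A(\cdot-S)]-f\big]+K(g-f_A\star Q)+\Delta^{-1}K\rho
\quad\text{on }A.
\]
Apply Minkowski's inequality and Lemma~\ref{lem:K}(b) to the first term, and
Lemma~\ref{lem:K}(a) to the other two. With \eqref{eq:g}, this gives
\begin{equation}\label{eq:bias}
\|\E\hf-f\|_p\le C\Big\{\|f\|_B\big(2^{-Js}+2^{J\gamma}d\big)
+\lambda\Delta\|f\|_p+2^{J\gamma}\frac\kappa\Delta\Big\}.
\end{equation}

\paragraph*{Control of the stochastic error}
Rosenthal's inequality \cite{Ro} states that, for i.i.d.\ variables $U_i$ and
$p\ge2$,
\[
\E\Big|\sum_{i=1}^n(U_i-\E U_i)\Big|^p
\le C_p\big\{(n\E U_1^2)^{p/2}+n\E|U_1|^p\big\}.
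\]
Take $U_i=K(x,\xi_i)$. By \eqref{eq:ker}, $\E|U_1|^m\le C2^{J(m-1)}\oK P(x)$ for
$m\in\{2,p\}$. Integrating over $x\in A$, we obtain
\[
\big(\E\|\hf-\E\hf\|_p^p\big)^{1/p}\le\frac C{n\Delta}
\Big\{\big(n2^J\|\oK P\|_{p/2}\big)^{1/2}
+2^{J\gamma}\big(n\|\oK P\|_1\big)^{1/p}\Big\}.
\]
Lemma~\ref{lem:K}(a) and \eqref{eq:law}--\eqref{eq:g} give
\[
\|\oK P\|_1\le CF,\qquad
\|\oK P\|_{p/2}\le C\big(\Delta\|f\|_{p/2}+2^{J(1-2/p)}\kappa\big).
\]
As $1/p\le1/2\le1$ and $\kappa\le F$, we also have
$(n\kappa)^{1/2}\le n\kappa+(nF)^{1/p}$. Therefore
\begin{equation}\label{eq:var}
\big(\E\|\hf-\E\hf\|_p^p\big)^{1/p}\le
C\Big\{\Big(\frac{2^J\|f\|_{p/2}}{n\Delta}\Big)^{1/2}
+2^{J\gamma}\Big[\frac\kappa\Delta+\frac{(nF)^{1/p}}{n\Delta}\Big]\Big\}.
\end{equation}
Add \eqref{eq:bias} and \eqref{eq:var}, and use \eqref{eq:kappa}.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

If $|X_\Delta|>\eps$, then $|S|>\eps$ or there is a large jump. Thus
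$F\le v+\lambda\Delta\le F/3+\lambda\Delta$, that is,
\begin{equation}\label{eq:F}
\frac1\Delta\le\frac{3\lambda}{2F}.
\end{equation}
By \eqref{eq:F} and $\|f\|_B\le\mathfrak M\lambda$, the first five terms of
Theorem~\ref{thm:main} are bounded, up to a constant, by
\[
\lambda2^{-Js},\quad
\lambda\Big(\frac{2^J\|f\|_{p/2}}{\lambda nF}\Big)^{1/2},\quad
\lambda e^{\lambda\Delta}\Delta\|f\|_p,\quad
\lambda\Big(\frac{2^J}{nF}\Big)^\gamma,\quad
\lambda2^{2J}\frac{ve^{-\lambda\Delta}}F
\]
respectively. Each of these is a term of $R$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:true}}

By Corollary~\ref{cor}, it is enough to show that
$2^{J\gamma}(\lambda d+w/\Delta)\le CR$. Note first that
$\lambda2^{J\gamma}\Delta|b|\le R$.

(i) Here $w=0$. If $\mu_1<\infty$ and the small jumps have one sign, then
$d\le\Delta\mu_1=\Delta|b|$ and we are done. In the other two cases we use
\eqref{eq:d}. The quantity $2^{J\gamma}(\Delta\sigma^2)^{1/2}$ is at most
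\[
2^{J(\frac52-\frac1p)}\Big(\frac{\Delta\sigma^2}{nF}\Big)^{1/2}
\quad\text{if }nF\le2^{3J},\qquad
\Big(\frac{2^J}{nF}\Big)^\gamma\quad\text{if }\Delta\sigma^2(nF)^{2\gamma}\le1 .
\]
Multiplied by $\lambda$, both are terms of $R$.

(ii) Lemma~\ref{lem:wd}(a) gives $\lambda d+w/\Delta\le C\lambda(d+\Delta)$. In the
first case, Lemma~\ref{lem:wd}(b), \eqref{eq:F} and $\Delta\le1$ give
$d+\Delta\le Cve^{-\lambda\Delta}/F$. In the second case,
$d+\Delta\le(\mu_1+1)\Delta=C\Delta|b|$. In both cases
$\lambda2^{J\gamma}(d+\Delta)\le CR$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:false}}

\paragraph*{Regularity of $f$}
In Example B, $f$ vanishes on $A$. In Example A, $f_A=f_1$. Within distance $2|t|$
of $\{2,4\}$, the second difference of $f_1$ with step $t$ is
$O(|t|^{\alpha-1/p})$. At distance $z>2|t|$ from this set it is
$O(t^2z^{\alpha-1/p-2})$. Since $\alpha<2$, its $L_p$ norm is $O(|t|^\alpha)$. Hence
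$f_1\in B^\alpha_{p,\infty}(\R)\subset B^s_{p,q}(\R)$, and $\|f\|_B<\infty$ by the
wavelet characterization of Besov spaces \cite[Chapter 9]{HKPT}. We fix any
$\mathfrak M\ge\|f\|_B/\lambda$.

\paragraph*{Upper bound for $R$}
The variable $S$ is symmetric, with Lévy density $\Delta f_0$, and $b=0$. For
$|y|\le\eta$ and $u>0$ we have $\cosh(uy)-1\le(y/\eta)^2e^{u\eta}$. With
$u=\eta^{-1}\log(1/\Delta)$ and $\Delta<1$, this gives
\[
\E e^{uS}=\exp\Big(\Delta\int(\cosh(uy)-1)f_0(y)dy\Big)\le e^{\sigma^2/\eta^2}.
\]
By Markov's inequality,
\begin{equation}\label{eq:tail}
v\le\PP(|S|\ge1)\le2e^{\sigma^2/\eta^2}\Delta^{2p+2}.
\end{equation}
Large jumps have modulus at least $2$. So when $|S|<1$ and there is at most one
large jump, $|X_\Delta|>1$ if and only if there is exactly one. It follows that
$F=\lambda\Delta+O(\Delta^2)$, and that $v\le F/3$ for small $\Delta$.

Choose $J$ such that $\Delta^{-p}\le2^J<2\Delta^{-p}$. As $sp>1$, the nonzero terms
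of $R$ that do not involve $n$ satisfy
\[
\Big|\lambda-\frac F\Delta\Big|+\lambda2^{2J}\frac{ve^{-\lambda\Delta}}F
+\lambda2^{-Js}+\lambda e^{\lambda\Delta}\Delta\|f\|_p=O(\Delta).
\]
For fixed $\Delta$ and $J$, the other terms tend to $0$ as $n\to\infty$. Choose
$n\ge\Delta^{-2}$ so large that their sum is at most $\Delta$. Then
$n\Delta\to\infty$, \eqref{H} holds for small $\Delta$, and $R=O(\Delta)$.

\paragraph*{Lower bound for the risk}
Let $U:=(4,5)\subset A$, an interval on which $f$ vanishes, and let
$G:=f_0\star f_1+\frac12f_1\star f_1$ on $U$. We claim that, for every nonnegative
$\varphi\in C_c^\infty(U)$,
\begin{equation}\label{eq:second}
\Delta^{-2}\E\varphi(X_\Delta)\longrightarrow\int\varphi G\qquad(\Delta\to0).
\end{equation}
Indeed, set $\varphi_k(t):=\int\varphi(t+y)f_1^{\star k}(y)dy$. Conditioning on the
number of large jumps gives
\[
\E\varphi(X_\Delta)=e^{-\lambda\Delta}\Big\{\E\varphi(S)+\Delta\E\varphi_1(S)
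+\tfrac12\Delta^2\E\varphi_2(S)\Big\}+O(\Delta^3).
\]
The first expectation is $o(\Delta^2)$ by \eqref{eq:tail}, and the third tends to
$\varphi_2(0)$. For the second we use \cite[Corollary 8.9]{Sato}: if $Y$ is a Lévy
process with Lévy measure $\nu$, then $t^{-1}\E\psi(Y_t)\to\int\psi\,d\nu$ as
$t\to0$, for every bounded continuous $\psi$ that vanishes near $0$. The function
$\varphi_1$ is of this type, because $f_1=0$ on $U$. Hence
$\Delta^{-1}\E\varphi_1(S)\to\int\varphi_1f_0$, and \eqref{eq:second} follows.

As $J\to\infty$, $K\varphi\to\varphi$ uniformly; see \eqref{eq:levels}, applied to
$\varphi$. By \eqref{eq:ker}, the support of $K\varphi$ eventually lies in a fixed
compact subset of $U$. This subset has probability $O(\Delta^2)$ under the law of
$X_\Delta$, by \eqref{eq:second} applied to a cutoff function. Using
\eqref{eq:mean} and the symmetry of $K$, we deduce that
\[
\frac1\Delta\,\E\int\varphi\,(\hf-f)
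=\frac1{\Delta^2}\,\E\big[(K\varphi)(X_\Delta)\big]
\longrightarrow\int\varphi G .
\]
By Hölder's inequality, the left-hand side is at most
$\|\varphi\|_{p/(p-1)}\,\ell_p(\hf,f)/\Delta$. Taking the supremum over $\varphi$
gives
\[
\liminf_{\Delta\to0}\frac{\ell_p(\hf,f)}\Delta\ge\|G\|_{L_p(U)} .
\]
It remains to check that this norm is infinite. For $0<z<\eta/3$, we have in
Example A
\[
G(4+z)\ge\int_{2z}^{3z}y^{-1-\alpha}(y-z)^{\alpha-1/p}dy\ge3^{-3}z^{-1/p},
\]
and in Example B
\[
G(4+z)\ge\int_0^zy^{-3/4}(z-y)^{-3/4}dy\ge z^{-1/2}.
\]
Neither lower bound is in $L_p$ near $z=0$.\hfill$\Box$

\appendix
\section{Additional proofs}\label{sec:app}

\paragraph*{Proof of Lemma \ref{lem:K}}
(a) By \eqref{eq:ker}, $\oK$ is dominated by a convolution kernel whose $L_m(\R)$
norm is at most $C2^{J(1-1/m)}$ for every $m\ge1$. Both bounds follow from Young's
inequality.

(b) Property (W) and the definition of $\|f\|_B$ give
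\begin{equation}\label{eq:levels}
2^{js}\|u_j\|_p+2^{j(s-1/p)}\|u_j\|_\infty+2^{j(s-1)}\|u_j'\|_p\le C\|f\|_B .
\end{equation}
In particular $\|f\|_p\le C\|f\|_B$. Together with (a), this settles the cases
$|t|>1$ and $J<j_0$. In the remaining case put $\tilde f:=f_A-f_J$. We sum
\eqref{eq:levels} over the levels in \eqref{eq:exp}, using $s>1/p$ and
$2^{j(1-s)}=2^{j\gamma}2^{-j(s-1/p)}$. This gives
\[
\|\tilde f\|_p\le C2^{-Js}\|f\|_B,\qquad \|f_J\|_\infty\le C\|f\|_B,\qquad
\|f_J'\|_p\le C2^{J\gamma}\|f\|_B .
\]
Since $Kf_A=f_J$,
\[
K[f_A(\cdot-t)]-f_A=K\big[f_J(\cdot-t)-f_J\big]
+K\big[\tilde f(\cdot-t)-\tilde f\big]-\tilde f .
\]
By (a), the last two terms have norm at most $C2^{-Js}\|f\|_B$. The function $f_J$
is $C^1$ on $\R$, apart from possible jumps at the four endpoints of $A$. Thus, for
almost every $x$,
\[
f_J(x-t)-f_J(x)=-\int_0^tf_J'(x-y)dy+e_t(x),
\]
where $e_t(x)$ is the signed sum of the jumps located between $x-t$ and $x$. The
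integral has $L_p$ norm at most $|t|\,\|f_J'\|_p$, and
$\int|e_t|\le4|t|\,\|f_J\|_\infty$. Apply the first bound of (a) to the integral and
the second to the measure $e_t(x)dx$. We obtain
$\|K[f_J(\cdot-t)-f_J]\|_p\le C2^{J\gamma}|t|\,\|f\|_B$.\hfill$\Box$

\paragraph*{Proof of Lemma \ref{lem:wd}}
(a) Bound $w$ by the expectation of $\1_A(X_\Delta)$ times the number of jumps of
modulus at least $\oA$ in $[0,\Delta]$. Mecke's formula \cite[Theorem 4.1]{LP} says
that the expected sum of a nonnegative functional over the points of a Poisson
process is obtained by adding one point and integrating it against the intensity.
Hence
\[
w\le\Delta\int_{|y|\ge\oA}\PP(|X_\Delta+y|<\oA)f(y)dy .
\]
Dominated convergence gives $w=o(\Delta)$. Now assume the bound $f\le L$, and fix
$t\in\R$. The integral of $f$ over $\{y:|y|\ge\oA,\ |t+y|<\oA\}$ is at most $L|t|$ if
$|t|\le1$, and at most $\lambda$ in any case. Therefore
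$w\le(L+\lambda)\Delta\,\E[|X_\Delta|\wedge1]$. Finally,
$\E[|X_\Delta|\wedge1]\le d+\lambda\Delta$.

(b) Write $S=S'+V$ with $S'$ and $V$ independent, where $V$ is a compound Poisson
sum whose jumps have intensity $a\Delta\1_{\eps-\delta\le|x|\le\eps}$. Condition on
$S'=t$. We treat $t\ge0$, the other case being symmetric. Then $S>\eps$ if $V$ has
exactly one jump and this jump lies in $(\eps-(t\wedge\delta),\eps]$. The same holds
almost surely if $V$ has exactly two jumps and both are positive, because
$2(\eps-\delta)\ge\eps$. Hence
\[
v\ge e^{-2a\delta\Delta}\Big\{a\Delta\,\E[|S'|\wedge\delta]
+\tfrac12(a\delta\Delta)^2\Big\}.
\]
On the other hand,
$d\le\E[|S'|\wedge1]+\PP(V\ne0)\le\delta^{-1}\E[|S'|\wedge\delta]+2a\delta\Delta$.
For $\Delta\le1$, these two inequalities give
$\Delta(d+\Delta)\le C_{a,\delta}\,v$.\hfill$\Box$

\end{document}
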